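\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}

\begin{document}

\title{\textbf{Harnack inequalities and sharp a priori bounds for fractional equations with general non-linearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study positive solutions of
\[
\fl u=f(u),\qquad 0<\alpha<2,\quad n>\alpha,
\]
when $f\geq0$ and $f(t)t^{-\frac{n+\alpha}{n-\alpha}}$ is nonincreasing. With no other assumption on $f$, we prove a gradient estimate and a Harnack inequality of Schoen type whose constants depend only on $n$ and $\alpha$. A second Harnack inequality measures the deviation of $f$ from the critical power. These estimates settle the fractional version of the de Figueiredo-Lions-Nussbaum problem on a priori bounds for this class. If $n\geq2\alpha$, the Dirichlet problem in a bounded $C^1$ or convex domain has an a priori bound for every superlinear subcritical $f$ in the class that is Lipschitz near zero. If $n<2\alpha$ this is false, and we find the exact additional condition. We also obtain interior bounds independent of the exterior data, and asymptotic radial symmetry at isolated singularities.
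\end{abstract}

\section{Introduction}

Semilinear equations driven by the fractional Laplacian arise in the theory of jump processes and in conformal geometry. For $0<\alpha<2$ the operator is given on smooth bounded functions by
\[
\fl u(x)=C_{n,\alpha}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy ,
\]
and it acts in the sense of distributions on
\[
\mathcal L_\alpha=\Big\{u\in L^1_{loc}(\R^n)\ \Big|\ \int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+\alpha}}\,dy<\infty\Big\}.
\]
Throughout the paper $n>\alpha$, and
\[
\beta=n-\alpha,\qquad \tau=\frac{n+\alpha}{n-\alpha},\qquad \gamma=\frac{n}{n-\alpha}.
\]
Thus $\tau+1=2\gamma$ and $\tau-\gamma=\alpha/\beta$. We call $u$ a \emph{positive solution} of
\begin{equation}\label{eq}
\fl u=f(u)
\end{equation}
in an open set if $u\in\mathcal L_\alpha$ is nonnegative in $\R^n$, is continuous and positive in that set, and satisfies \eqref{eq} there in the sense of distributions. Our standing assumption is
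\begin{equation}\label{F}\tag{F}
f:(0,\infty)\to[0,\infty),\qquad h(t):=\frac{f(t)}{t^\tau}\ \text{ is nonincreasing}.
\end{equation}
We write $\nu=-dh$ for the associated nonnegative Lebesgue-Stieltjes measure.

For the Laplacian there are two classical approaches to a priori bounds for the Dirichlet problem. The blow up method of Gidas-Spruck \cite{GS} applies when $f$ is asymptotic to a subcritical power. It has been extended to regularly varying $f$, see Quittner-Souplet \cite{QS}. The method of de Figueiredo-Lions-Nussbaum \cite{FLN} combines moving planes with the Pohozaev identity. In a general smooth domain $\Omega$ they assumed that $f$ is locally Lipschitz, that $h$ is nonincreasing, and that
\begin{equation}\label{FLN}
\liminf_{t\to\infty}\frac{f(t)}{t}>\lambda_1(\Omega),\qquad \lim_{t\to\infty}\frac{f(t)}{t^\tau}=0,
\end{equation}
where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. They needed one more growth condition, involving the primitive of $f$, and conjectured that it is superfluous. Castro-Pardo \cite{CP} later covered $t^\tau/\log^a(e+t)$ for $a>2/(n-2)$. On the local side, Schoen's inequality $\sup u\cdot\inf u\leq C$ for the critical equation was extended by Li-Zhang \cite{LZ} to more general $f$, under hypotheses on the behavior of $f$ at infinity. Ha \cite{Ha} recently proved universal estimates when $f(t)/t^p$ is nonincreasing for a subcritical $p$, and also treated perturbations of the critical power.

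Less is known for $0<\alpha<2$. Barrios-Del Pezzo-Garc\'ia-Meli\'an-Quaas \cite{BDGQ} and Chen-Li-Li \cite{CLL} proved a priori bounds by blow up, for subcritical powers and, in \cite{BDGQ}, their lower order perturbations. For the critical power, blow up analysis, the Harnack inequality and isolated singularities were studied by Jin-Li-Xiong \cite{JLX} and Caffarelli-Jin-Sire-Xiong \cite{CJSX}. Niu-Peng-Xiong \cite{NPX} obtained local universal bounds for critical equations with a linear potential term. For general $f$, Chen-Li-Zhang \cite{CLZ} introduced a direct method of moving spheres, and Li-Xu-Yang-Zhuo \cite{LXYZ} classified the entire solutions under \eqref{F} alone.

However, this classification does not yield a priori bounds. If $h$ decays slowly, the equation obtained by blow up is the critical one, which has entire solutions. To our knowledge, it was not known whether \eqref{F} and \eqref{FLN} imply an a priori bound for the fractional Dirichlet problem, nor whether a Harnack inequality holds under \eqref{F}. We answer both questions. The main idea is to show by moving spheres that $u^{-1/\beta}$ is Lipschitz, with a constant that does not depend on $f$. This bounds the number of concentration points and gives a lower bound for $u$ around each of them. No limit equation is needed.

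We begin with the gradient estimate. Balls with no center indicated are centered at the origin.

\begin{theorem}[Gradient estimate]\label{thm grad}
Assume \eqref{F}, and let $u$ be a positive solution of \eqref{eq} in $B_{12R}$. Then $u$ is Lipschitz in $B_{5R}$, and
\[
\big|\nabla u^{-\frac1{n-\alpha}}\big|\leq\frac{C}{R}\Big(\inf_{B_R}u\Big)^{-\frac1{n-\alpha}}\qquad\text{a.e. in }B_{5R},
\]
where $C=C(n,\alpha)$.
\end{theorem}

It leads to two inequalities of Harnack type.

\begin{theorem}[Harnack inequalities]\label{thm harnack}
Assume \eqref{F}, and let $u$ be a positive solution of \eqref{eq} in $B_{12R}$. Put $m=\inf_{B_R}u$ and $M=\sup_{B_R}u$. There are constants $C$ and $C_0\geq1$, depending only on $n$ and $\alpha$, such that
\begin{gather}
h(M)\,(Mm)^{\frac{\alpha}{n-\alpha}}\leq CR^{-\alpha},\label{H1}\\
\int_{(C_0m,\,M/2]}s^{\frac n{n-\alpha}}\,d\nu(s)\leq CR^{-\alpha}m^{\frac{n-2\alpha}{n-\alpha}}.\label{H2}
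\end{gather}
\end{theorem}

For $f(t)=t^\tau$, \eqref{H1} is Schoen's inequality $Mm\leq CR^{\alpha-n}$. Inequality \eqref{H2} says that a solution can concentrate only across a range of values in which $h$ is nearly constant. The exponent of $m$ in it changes sign at $n=2\alpha$. When $f>0$ we therefore set
\[
b=\frac{\max\{2\alpha-n,0\}}{\alpha}\in[0,1),\qquad D(t)=\int_{(1,t]}s^\gamma\,d\nu(s),\qquad Q(t)=\Big(\frac{t^\gamma}{f(t)}\Big)^{b}D(t),
\]
and consider the condition
\begin{equation}\label{Q}\tag{Q}
\lim_{t\to\infty}Q(t)=\infty .
\end{equation}

Our main result concerns positive solutions $u\in C(\R^n)$ of
\begin{equation}\label{dir}
\begin{cases}
\fl u=f(u)&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega .
\end{cases}
\end{equation}
From now on $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $\fl$.

\begin{theorem}\label{thm main}
Let $\Omega$ be a bounded domain which is of class $C^1$ or convex. Suppose that $f$ satisfies \eqref{F}, is Lipschitz on some interval $(0,t_0)$, and $\liminf_{t\to\infty}f(t)/t>\lambda_1(\Omega)$.
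\begin{itemize}
\item[(1)] If \eqref{Q} holds, then every positive solution of \eqref{dir} satisfies $u\leq C(n,\alpha,\Omega,f)$.
\item[(2)] If $n\geq2\alpha$ and $f(t)/t^\tau\to0$ as $t\to\infty$, then \eqref{Q} holds.
\end{itemize}
\end{theorem}

Thus no further growth condition is needed when $n\geq2\alpha$. In the remaining dimensions, \eqref{Q} is exactly what is needed.

\begin{theorem}\label{thm sharp}
Let $n<2\alpha$. Suppose that $f$ is locally Lipschitz on $[0,\infty)$ and satisfies \eqref{F}, that $f(0)=0$, and that $f(t)/t\to\infty$ and $f(t)/t^\tau\to0$ as $t\to\infty$. If \eqref{Q} fails, then \eqref{dir} has an unbounded sequence of positive solutions in every sufficiently small ball. Such non-linearities $f$ exist.
\end{theorem}

For example, \eqref{Q} holds in every dimension for $f(t)=t^\tau/\log^a(e+t)$ with any $a>0$. It also allows critical growth. For $f(t)=t^\tau+t^q$ with $1\leq q<\tau$, it holds if and only if $n\geq2\alpha$ or $q>\frac{3\alpha-n}{n-\alpha}$. Setting formally $n=3$ and $\alpha=2$ gives the threshold $q>3$ that appears in \cite{Ha}.

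We give two more applications. The first is an interior bound in which only the sign of the exterior data matters.

\begin{theorem}\label{thm int}
Assume \eqref{F}, \eqref{Q} and $f(t)/t\to\infty$ as $t\to\infty$. Then every positive solution of \eqref{eq} in $B_{12R}$ satisfies $\sup_{B_R}u\leq C(n,\alpha,R,f)$.
\end{theorem}

The second is a fractional version, for general $f$, of the asymptotic symmetry theorem of Caffarelli-Gidas-Spruck \cite{CGS}. See \cite{CJSX,YZ} for powers, and Du-Yang \cite{DY} for recent results on the Laplacian.

\begin{theorem}\label{thm sing}
Assume \eqref{F}, and let $u$ be a positive solution of \eqref{eq} in $B_R\setminus\{0\}$. Then $\ell=\lim_{x\to0}|x|^{n-\alpha}u(x)$ exists in $[0,\infty)$. If $\ell=0$, then
\[
\max_{|x|=r}u\leq(1+O(r))\min_{|x|=r}u\qquad\text{as }r\to0 .
\]
In either case $u$ is asymptotically radial.
\end{theorem}

Section \ref{sec 2} contains the maximum principle and the linear estimates that we use. In Section \ref{sec 3} we move spheres inside a ball and prove Theorems \ref{thm grad} and \ref{thm harnack}. Theorems \ref{thm main}--\ref{thm sing} are proved in Section \ref{sec 4}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\alpha$.

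\section{Maximum principle and basic estimates}\label{sec 2}

For $z\in\R^n$ and $\lambda>0$ let
\[
x^{z,\lambda}=z+\frac{\lambda^2(x-z)}{|x-z|^2},\qquad u_{z,\lambda}(x)=\Big(\frac{\lambda}{|x-z|}\Big)^{\beta}u(x^{z,\lambda}).
\]
We omit $z$ when $z=0$. If $u\in\mathcal L_\alpha$ is bounded near $0$, then $u_\lambda\in\mathcal L_\alpha$. If moreover $u$ is a positive solution near $x^\lambda$, then the conformal covariance of $\fl$ gives
\begin{equation}\label{kelvin}
\fl u_\lambda(x)=h\big(u(x^\lambda)\big)\,u_\lambda(x)^\tau
\end{equation}
in the sense of distributions. For $x,y$ on the same side of $\partial B_\lambda$, put
\[
K(x,y)=\frac1{|x-y|^{n+\alpha}}-K^*(x,y),\qquad
K^*(x,y)=\Big(|x-y|^2+\frac{(|x|^2-\lambda^2)(|y|^2-\lambda^2)}{\lambda^2}\Big)^{-\frac{n+\alpha}2}.
\]
Then $K>0$. The computation in part (2) of the next lemma comes from \cite{CLZ} and \cite[Theorem 1.1]{LXYZ}. Part (1) allows us to use it for functions that are only continuous.

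\begin{lemma}[Inequality at a minimum point]\label{lem min}
Let $w\in\mathcal L_\alpha$ be continuous near $\bar x$ and have a local minimum at $\bar x$. Suppose that $\fl w\geq g$ near $\bar x$ in the sense of distributions, with $g$ continuous.
\begin{itemize}
\item[(1)] We have $\displaystyle g(\bar x)\leq C_{n,\alpha}\int_{\R^n}\frac{w(\bar x)-w(y)}{|\bar x-y|^{n+\alpha}}\,dy$.
\item[(2)] Let $\Sigma$ be $B_\lambda$ or $\R^n\setminus\overline{B_\lambda}$. If $w_\lambda=-w$, $\bar x\in\Sigma$ and $w(\bar x)\leq0$, then
\[
\frac{g(\bar x)}{C_{n,\alpha}}\leq\int_\Sigma\big(w(\bar x)-w(y)\big)K(\bar x,y)\,dy+w(\bar x)\int_{\R^n\setminus\Sigma}\frac{dy}{|\bar x-y|^{n+\alpha}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\psi(x)=|x-\bar x|^2/(1+|x-\bar x|^2)$ and $\delta>0$, and let $w^\varepsilon,g^\varepsilon$ be mollifications of $w,g$. On a fixed small closed ball around $\bar x$, the function $w^\varepsilon+\delta\psi$ attains its minimum at points $x_\varepsilon\to\bar x$, and
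\[
\fl(w^\varepsilon+\delta\psi)(x_\varepsilon)\geq g^\varepsilon(x_\varepsilon)-C\delta .
\]
In the integral defining the left side, the integrand is nonpositive on the small ball, so Fatou's lemma applies there. The rest of the integral converges because $w^\varepsilon\to w$ in $\mathcal L_\alpha$. Let $\varepsilon\to0$ and then $\delta\to0$.

(2) The change of variables $y\mapsto y^\lambda$ gives
\[
-\int_{\R^n\setminus\Sigma}\frac{w(y)}{|\bar x-y|^{n+\alpha}}\,dy=\int_\Sigma w(y)K^*(\bar x,y)\,dy .
\]
Hence the integral in (1) equals the right side in (2) plus $w(\bar x)\int_\Sigma K^*(\bar x,y)\,dy$, which is nonpositive.
\end{proof}

Next we collect standard facts on $\alpha$-superharmonic functions, see \cite{La}. Let $I\mu=c_{n,\alpha}|\cdot|^{-\beta}*\mu$ be the Riesz potential, normalized by $\fl I\mu=\mu$.

\begin{lemma}[Estimates for superharmonic functions]\label{lem super}
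Let $0\leq u\in\mathcal L_\alpha$, and suppose that $\fl u$ is a nonnegative measure in $B_{12}$. Let $\mu$ be its restriction to $B_{11}$, and let $m=\operatorname{ess\,inf}_{B_1}u$. Then
\begin{gather}
u\geq cm\ \text{ a.e. in }B_{11},\qquad \int_{\R^n}\frac{u(y)\,dy}{(1+|y|)^{n+\alpha}}\leq Cm,\qquad\mu(B_{11})\leq Cm,\label{S1}\\
|u-I\mu|\leq Cm\ \text{ a.e. in }B_{10},\qquad |B_{10}\cap\{u>s\}|\leq C(m/s)^\gamma\ \text{ for all }s>0.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
Let $T$ be the integral in \eqref{S1}. Clearly $T\geq cm$. For a.e. $x\in B_{11}$ and all $0<r<1$ we have the mean value inequality
\[
u(x)\geq c'_{n,\alpha}\int_{|y|>r}\frac{r^\alpha\,u(x+y)}{(|y|^2-r^2)^{\alpha/2}|y|^n}\,dy .
\]
Its average over $r\in(0,1)$ gives $u(x)\geq cT$. This proves the first two estimates. Testing $\fl u$ with a cut-off function gives $\mu(B_{11})\leq CT$.

The function $u-I\mu$ is $\alpha$-harmonic in $B_{11}$, and its norm in $\mathcal L_\alpha$ is at most $Cm$. The mean value identity, averaged over $r\in(1/2,1)$, bounds it by $Cm$ in $B_{10}$. The last estimate follows because $I$ maps finite measures boundedly into weak $L^\gamma$.
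\end{proof}

We shall often use scaling. If $u$ solves \eqref{eq} and $\kappa>0$, then $u(R\,\cdot)/\kappa$ solves an equation of the same form, with $h$ replaced by the nonincreasing function
\begin{equation}\label{scale}
t\mapsto R^\alpha\kappa^{\tau-1}h(\kappa t).
\end{equation}

\section{Moving spheres in a ball}\label{sec 3}

Outside the set where the equation holds we know only that $u\geq0$, so $u-u_{z,\lambda}$ may be negative there. In the next proposition this negative part is absorbed by the positive values of $u-u_{z,\lambda}$ on an annulus. The exceptional point $P$ is needed only for Theorem \ref{thm sing}. Elsewhere we take it far away.

\begin{proposition}[Local moving spheres]\label{prop spheres}
There is $\varepsilon_0=\varepsilon_0(n,\alpha)\in(0,1/2]$ with the following property. Assume \eqref{F}, let $z,P\in\R^n$, and let $u$ be a positive solution in $B_4(z)\setminus\{P\}$ with $u\geq1$ there. If
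\[
0<\Lambda<|P-z|,\qquad \Lambda\leq\varepsilon_0\inf_{B_{\Lambda^2}(z)}u^{-1/\beta},
\]
then $u_{z,\lambda}(y)\leq u(y)$ whenever $0<\lambda\leq\Lambda$, $\lambda\leq|y-z|\leq1$ and $y\neq P$.
\end{proposition}

\begin{proof}
We take $z=0$ and require $\varepsilon_0^\beta\leq1/2$. Note that $\Lambda\leq1/2$. Put
\[
S=\max_{\overline{B_\Lambda}}u,\qquad L=1+\tau h(1)S^{\tau-1},\qquad
\omega(\lambda)=\sup_{\lambda\leq|y|\leq1,\ y\neq P}(u_\lambda-u)(y)\geq0 .
\]
Since $u$ is uniformly continuous on $\overline{B_\Lambda}$, the function $\omega$ is continuous on $(0,\Lambda]$. We must show that it vanishes.

Step 1. We derive an inequality from the assumption $\omega=\omega(\lambda)>0$.

Let $\Phi=|\cdot-P|^{-\beta}$ and $\Gamma=\Phi-\Phi_\lambda$. Then $\Gamma_\lambda=-\Gamma$. In $\{|y|>\lambda\}\setminus\{P\}$ the function $\Gamma$ is positive and $\alpha$-harmonic, and it tends to $+\infty$ at $P$. Set $w=u-u_\lambda+\varepsilon\Gamma$ with $\varepsilon>0$. For $|y|\geq1$ we have $|y^\lambda|\leq\Lambda^2$, and hence $u_\lambda(y)\leq\varepsilon_0^\beta$. Therefore
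\begin{equation}\label{far}
w\geq\tfrac12\quad\text{for }1\leq|y|<4,\qquad w\geq-\varepsilon_0^\beta\quad\text{for }|y|\geq4 .
\end{equation}
If $\varepsilon$ is small, the minimum of $w$ over $\{\lambda\leq|y|\leq2\}\setminus\{P\}$ is at most $-\omega/2$. It is attained at a point $\bar x$ with $\lambda<|\bar x|<1$.

Near $\bar x$ we have $1\leq u(x)<u_\lambda(x)<u(x^\lambda)$. By \eqref{kelvin} and \eqref{F},
\begin{equation}\label{diffineq}
\fl w\geq h(u)(u^\tau-u_\lambda^\tau)\geq\tau h(1)u_\lambda^{\tau-1}(u-u_\lambda)\geq-L\Big(\frac\lambda{|x|}\Big)^{2\alpha}\omega .
\end{equation}
Let $a=|\bar x|^2/\lambda^2-1>0$. For $|y|\geq2$, the distance $|\bar x-y|$ is comparable to $|y|$, and $|y|^2-\lambda^2$ is comparable to $|y|^2$. The definition of $K$ then gives
\[
c\,\frac{\min\{1,a\}}{|y|^{n+\alpha}}\leq K(\bar x,y)\leq C\,\frac{\min\{1,a\}}{|y|^{n+\alpha}}\qquad\text{for }|y|\geq2 .
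\]
By \eqref{far} we can fix $\varepsilon_0=\varepsilon_0(n,\alpha)$ so small that
\[
\int_{|y|>\lambda}\big(w(\bar x)-w(y)\big)K(\bar x,y)\,dy\leq-\int_{|y|>2}w(y)K(\bar x,y)\,dy\leq-c\min\{1,a\}.
\]
Now Lemma \ref{lem min}(2) and \eqref{diffineq} yield
\begin{equation}\label{key}
\min\{1,a\}+\omega\int_{B_\lambda}\frac{dy}{|\bar x-y|^{n+\alpha}}\leq CL\Big(\frac\lambda{|\bar x|}\Big)^{2\alpha}\omega .
\end{equation}

Step 2. We show that $\omega(\lambda)=0$ for small $\lambda$, and that $\omega$ takes no small positive values.

Suppose again that $\omega(\lambda)>0$. The integral in \eqref{key} is at least $c\lambda^n|\bar x|^{-n-\alpha}$. Hence $(\lambda/|\bar x|)^\beta\leq CL\lambda^\alpha$, and
\[
1\leq u(\bar x)<u_\lambda(\bar x)\leq CLS\lambda^\alpha .
\]
Thus $\lambda\geq\lambda_0:=(CLS)^{-1/\alpha}$. The same integral is at most $CL$ by \eqref{key}, while it tends to infinity as $|\bar x|-\lambda\to0$, uniformly for $\lambda\geq\lambda_0$. So $a$ has a positive lower bound independent of $\lambda$. The first term of \eqref{key} now gives $\omega(\lambda)\geq\omega_0$, with $\omega_0>0$ independent of $\lambda$.

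The continuous function $\omega$ vanishes for $\lambda<\lambda_0$ and omits the interval $(0,\omega_0)$. Therefore it vanishes on $(0,\Lambda]$.
\end{proof}

Let $v=u^{-1/\beta}$ and $|e|=1$. For $0<t_1<t_2\leq\Lambda$, take $\lambda=\sqrt{t_1t_2}$ and $y=z+t_2e$ in Proposition \ref{prop spheres}. We find that
\begin{equation}\label{mono}
t\mapsto t^{-1/2}\,v(z+te)\quad\text{is nonincreasing on }(0,\Lambda].
\end{equation}
The passage from such a monotonicity to a bound for $\nabla\log u$ goes back to Li-Li \cite{LL}. Here we use the exact exponent $1/2$ to bound $\nabla v$ itself.

\begin{proposition}\label{prop lip}
Assume \eqref{F}, and let $u$ be a positive solution in $B_{11}\setminus\{P\}$ with $u\geq1$ there. Let $B=B_r(x_0)$ satisfy $\overline B\subset\overline{B_6}\setminus\{P\}$, and let $0<k\leq1$. Then $v_k=\min\{u^{-1/\beta},k\}$ is Lipschitz on $\overline B$, and
\[
\operatorname{dist}(x,\partial B)\,|\nabla v_k(x)|\leq C(r+k)\qquad\text{for a.e. }x\in B .
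\]
\end{proposition}

\begin{proof}
For some small $\Lambda$ depending on $u$ and $B$, Proposition \ref{prop spheres} applies at all $z$ within distance $\Lambda$ of $\overline B$. Given $x,y\in\overline B$ with $0<|x-y|\leq\Lambda/2$, use \eqref{mono} with $e=(y-x)/|y-x|$ and $z=x-\Lambda e/2$. This gives $\log v(y)-\log v(x)\leq|x-y|/\Lambda$. So $v$ is Lipschitz on $\overline B$, and
\[
N=\operatorname*{ess\,sup}_{x\in B}\ \operatorname{dist}(x,\partial B)\,|\nabla v_k(x)|
\]
is finite. Suppose that $N>N_0(r+k)$, where $N_0=\max\{100,4/\varepsilon_0\}$.

Let $x\in B$ be a point where $v$ is differentiable and $v(x)<k$. Let $|e|=1$, and put
\[
d=\operatorname{dist}(x,\partial B),\qquad t=\frac{2\,v(x)\,d}{3N},\qquad z=x-te .
\]
Then $t\leq d/N_0$ and $t\leq v(x)/N_0\leq1/N_0$. In $B_{2t}(x)$ the function $v_k$ has Lipschitz constant at most $N/(d-2t)$. Hence, for $y\in B_{t^2}(z)$,
\[
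v(y)\geq v_k(y)\geq v(x)-\frac{N(t+t^2)}{d-2t}=v(x)\Big(1-\frac23\cdot\frac{1+t}{1-2t/d}\Big)\geq\frac{v(x)}4\geq\frac t{\varepsilon_0}.
\]
Also $\overline{B_t(z)}\subset B$. Thus Proposition \ref{prop spheres} applies at $z$ with $\Lambda=t$. Differentiating \eqref{mono} from the left at $t$, we obtain
\[
\partial_ev(x)\leq\frac{v(x)}{2t}=\frac{3N}{4d}.
\]
Since $e$ is arbitrary and $\nabla v_k=0$ a.e. on $\{v\geq k\}$, it follows that $N\leq\frac34N$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm grad}]
By \eqref{scale} we may assume that $R=1$ and $\inf_{B_{11}}u=1$. Then $\inf_{B_1}u\leq C$ by \eqref{S1}. Apply Proposition \ref{prop lip} with $B=B_6$ and $k=1$.
\end{proof}

We prove Theorem \ref{thm harnack} together with the following more precise statement, which includes a converse of \eqref{H1}.

\begin{proposition}\label{prop two}
In the setting of Theorem \ref{thm harnack}, suppose that $M\geq2C_0m$. Then there is $\rho\in[R,2R]$ such that $t=\frac12\max_{\overline{B_\rho}}u$ satisfies
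\begin{equation}\label{two}
\int_{(C_0m,\,t]}s^\gamma\,d\nu(s)\leq CR^{-\alpha}m^{2-\gamma},\qquad m^{-\alpha/\beta}\leq CR^\alpha\,\frac{f(t)}{t^\gamma}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm harnack} and Proposition \ref{prop two}]
All the inequalities are invariant under \eqref{scale}, so we assume $R=m=1$. By Theorem \ref{thm grad}, $v=u^{-1/\beta}$ is Lipschitz in $B_5$ with a constant $N=N(n,\alpha)$. By \eqref{S1},
\begin{equation}\label{mass}
\int_{B_{11}}f(u)\,dx+\int_{\R^n}\frac{u(y)\,dy}{(1+|y|)^{n+\alpha}}\leq C .
\end{equation}

Step 1. A lower bound for superlevel sets.

Let $1\leq\rho\leq2$ and $\frac12\leq s\leq\frac12\max_{\overline{B_\rho}}u$. At a maximum point of $u$ in $\overline{B_\rho}$ we have $v\leq(2s)^{-1/\beta}$. Hence $v<s^{-1/\beta}$ within distance $cs^{-1/\beta}$ of that point, and
\begin{equation}\label{lower}
|B_\rho\cap\{u>s\}|\geq cs^{-\gamma}.
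\end{equation}
Take $\rho=1$ and $s=M/2$. On $B_1\cap\{u>M/2\}$ we have $f(u)\geq h(M)(M/2)^\tau$. So \eqref{mass} gives $h(M)M^{\tau-\gamma}\leq C$, which is \eqref{H1}.

Step 2. An annulus on which $u$ is bounded.

For $0<\delta<1$ let $Z_\delta=B_3\cap\{v<\delta\}$. If $x\in Z_\delta$, then $B_\delta(x)\subset B_4\cap\{v<(N+1)\delta\}$. The latter set has measure at most $C\delta^n$ by \eqref{S2}. Consequently $Z_\delta$ contains at most $J$ points at mutual distances at least $2\delta$, where the integer $J=J(n,\alpha)$ does not depend on $\delta$.

Fix $\delta=\frac1{7(J+1)}$. One of the $J+1$ annuli $\{1+7j\delta\leq|x|\leq1+(7j+5)\delta\}$, $0\leq j\leq J$, misses $Z_\delta$. Thus there is $\rho\in[1,2-5\delta]$ such that
\begin{equation}\label{annulus}
u\leq A:=\delta^{-\beta}\qquad\text{for }\rho\leq|x|\leq\rho+5\delta .
\end{equation}
By Theorem \ref{thm grad} we also have
\begin{equation}\label{gradA}
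|\nabla u|\leq C\qquad\text{a.e. on }B_5\cap\{u\leq A\}.
\end{equation}
We put $t=\frac12\max_{\overline{B_\rho}}u$.

Step 3. The Pohozaev identity.

Let $0\leq\eta\leq1$ be smooth, with $\eta=1$ on $B_{\rho+2\delta}$, $\eta=0$ outside $B_{\rho+3\delta}$, and $\|\eta\|_{C^2}\leq C$. The function $U=\eta u$ is Lipschitz with compact support. Mollifying $u$, we see that
\[
\fl U=\eta f(u)+E\quad\text{in }\R^n,\qquad E(x)=C_{n,\alpha}\,P.V.\int_{\R^n}\frac{(\eta(x)-\eta(y))\,u(y)}{|x-y|^{n+\alpha}}\,dy .
\]
We claim that
\begin{equation}\label{E}
|E|\leq C\quad\text{in }\R^n,\qquad|\nabla E|\leq C\quad\text{in }B_{\rho+\delta}.
\end{equation}
If $|x|\leq\rho+\delta$ or $|x|\geq\rho+4\delta$, the integrand vanishes for $|x-y|<\delta$, and both bounds follow from \eqref{mass}. For the other $x$, the ball $B_\delta(x)$ lies in the annulus \eqref{annulus}. On this ball we write $u(y)=u(x)+(u(y)-u(x))$ and use \eqref{annulus} and \eqref{gradA}. Outside it we use \eqref{mass}. This proves \eqref{E}.

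The identity
\[
\int_{\R^n}\Big(x\cdot\nabla U+\frac\beta2U\Big)\fl U\,dx=0
\]
holds for test functions by scaling. It holds for our $U$ by mollification, since $\nabla U$ and $\fl U$ are bounded. Write $U=V+W$ with $V=(U-A)_+$ and $W=\min\{U,A\}$. By \eqref{annulus} and \eqref{gradA}, $|W|+|\nabla W|\leq C$. By \eqref{mass} and \eqref{E}, the contribution of $W$ to the first factor in the identity therefore changes the integral by at most $C$. The function $V$ vanishes outside $B_\rho$, so an integration by parts gives
\[
\Big|\int\Big(x\cdot\nabla V+\frac\beta2V\Big)E\,dx\Big|\leq C\int V\,dx\leq C .
\]
We conclude that $\big|\int(x\cdot\nabla V+\frac\beta2V)f(u)\,dx\big|\leq C$.

Let $F_A(r)=\int_A^rf(s)\,ds$. Since $f$ has only countably many discontinuities, $f(u)\nabla V=\nabla F_A(A+V)$ a.e. Integrating by parts and using $2n/\beta=\tau+1$, we get
\begin{equation}\label{poho}
\int_{B_\rho\cap\{u>A\}}\big[(\tau+1)F_A(u)-(u-A)f(u)\big]\,dx\leq C .
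\end{equation}
For $r>A$ we have $(r-A)f(r)\leq(r^{\tau+1}-A^{\tau+1})h(r)$. Also $h(s)-h(r)\geq\nu((s,r))$ for $s<r$. Hence
\[
(\tau+1)F_A(r)-(r-A)f(r)\geq\int_A^r(\tau+1)s^\tau\big(h(s)-h(r)\big)\,ds\geq\int_{(A,r)}\big(s^{\tau+1}-A^{\tau+1}\big)\,d\nu(s).
\]
By \eqref{poho}, Fubini's theorem and \eqref{lower},
\[
C\geq\frac12\int_{(2A,\,t]}s^{\tau+1}\,|B_\rho\cap\{u>s\}|\,d\nu(s)\geq c\int_{(2A,\,t]}s^\gamma\,d\nu(s).
\]
This is the first inequality in \eqref{two}, for any $C_0\geq2A$. Since $t\geq M/2$, it implies \eqref{H2}.

Step 4. The converse inequality.

Assume $M\geq2C_0$, so that $t\geq C_0\geq2A$. The open set $O=\{U>t\}$ lies in $B_\rho$. Let $g=(f(u)+|E|)\chi_O$. The continuous function $U-Ig$ is $\alpha$-subharmonic in $O$ and at most $t$ outside $O$. By Lemma \ref{lem min}(1), applied to its negative, it is at most $t$ everywhere. Hence $t\leq\sup Ig$.

On $O$ we have $f(u)\leq h(t)(2t)^\tau=2^\tau f(t)$. We use the elementary inequality $\|I\phi\|_\infty\leq C\|\phi\|_\infty^{\beta/n}\|\phi\|_1^{\alpha/n}$, together with \eqref{mass} and \eqref{E}, to get
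\[
t\leq Cf(t)^{\beta/n}+C .
\]
If $C_0=C_0(n,\alpha)$ is large, this gives $t^\gamma\leq Cf(t)$, which is the second inequality in \eqref{two}.
\end{proof}

\section{Applications}\label{sec 4}

We first show that under \eqref{Q} a bound for the infimum gives a bound for the supremum. We shall use the following observation. If $h$ is not constant near infinity, then for every $T\geq1$ there is $c_T>0$ such that
\begin{equation}\label{tail}
\int_{(T,t]}s^\gamma\,d\nu(s)\geq c_TD(t)\qquad\text{for all large }t .
\end{equation}

\begin{lemma}\label{lem infsup}
Assume \eqref{F}, $f>0$ and \eqref{Q}. For all $R>0$ and $m_0\geq1$ there is $M_0$ such that every positive solution in $B_{12R}$ with $\inf_{B_R}u\leq m_0$ satisfies $\sup_{B_R}u\leq M_0$.
\end{lemma}

\begin{proof}
If $h$ were constant near infinity, $Q$ would be bounded there. So \eqref{tail} holds. We may assume that $M\geq2C_0m_0$. Let $t\geq M/2$ be given by Proposition \ref{prop two}. If $n\geq2\alpha$, then $b=0$ and $m^{2-\gamma}\leq m_0^{2-\gamma}$. If $n<2\alpha$, then $2-\gamma=-b\alpha/\beta$, and \eqref{two} gives $m^{2-\gamma}\leq(CR^\alpha f(t)/t^\gamma)^b$. In both cases
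\[
\Big(\frac{t^\gamma}{f(t)}\Big)^b\int_{(C_0m_0,\,t]}s^\gamma\,d\nu(s)\leq C(n,\alpha,R,m_0).
\]
By \eqref{tail} and \eqref{Q}, this bounds $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm int}]
The last estimate in \eqref{S1} gives
\begin{equation}\label{mbound}
\inf_{s\geq m}\frac{f(s)}{s}\leq\frac1{m|B_R|}\int_{B_R}f(u)\,dx\leq CR^{-\alpha}.
\end{equation}
Hence $m$ is bounded, and Lemma \ref{lem infsup} applies.
\end{proof}

For the Dirichlet problem we also need a boundary estimate. For the Laplacian in $C^2$ domains it is obtained from the Kelvin transform in \cite{FLN,CP}. Spheres with exterior centers were used for the fractional Laplacian in a half space in \cite[Lemma 4.1]{LXYZ}.

\begin{lemma}[Boundary estimate]\label{lem bdry}
Let $\Omega$ be a bounded domain which is of class $C^1$ or convex. There are a compact set $\Omega'\subset\Omega$ and a constant $C_\Omega=C(n,\alpha,\Omega)$ with the following property. If $f$ satisfies \eqref{F} and is Lipschitz on some interval $(0,t_0)$, then every positive solution of \eqref{dir} satisfies $\max_{\overline\Omega}u\leq C_\Omega\max_{\Omega'}u$.
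\end{lemma}

We postpone its proof and derive the main theorem.

\begin{proof}[Proof of Theorem \ref{thm main}]
(1) Let $G$ be the Green operator of $\Omega$, and let $\varphi=\lambda_1G\varphi>0$ be the first eigenfunction. Since $f(u)$ is bounded and $u=Gf(u)$, we have $\int_\Omega f(u)\varphi=\lambda_1\int_\Omega u\varphi$. There are $\varepsilon,C_f>0$ with $f(t)\geq(\lambda_1+\varepsilon)t-C_f$ for all $t>0$. Hence $\int_\Omega u\varphi\leq\varepsilon^{-1}C_f\int_\Omega\varphi$.

Let $12R=\operatorname{dist}(\Omega',\partial\Omega)$. It follows that $\inf_{B_R(x)}u\leq m_0$ for all $x\in\Omega'$, with $m_0$ independent of $u$. Note that $f>0$, because $h$ is nonincreasing and positive near infinity. Lemmas \ref{lem infsup} and \ref{lem bdry} now give the bound.

(2) Since $h\to0$, we have $\nu((s,\infty))=h(s)$ for a.e. $s$. For large $s$ we have $h(s)\geq\lambda_1s^{1-\tau}$. By Fubini's theorem, for some large $T$,
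\[
\lim_{t\to\infty}D(t)\geq\gamma\int_1^\infty s^{\gamma-1}h(s)\,ds\geq\gamma\lambda_1\int_T^\infty s^{-\frac\alpha{n-\alpha}}\,ds=\infty ,
\]
where the last equality uses $n\geq2\alpha$. As $b=0$, this is \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem bdry}]
Call a pair $(z,\Lambda)$ \emph{admissible} if $z\notin\overline\Omega$, and $x^{z,\lambda}\in\Omega$ whenever $x\in\overline\Omega$ and $|x-z|<\lambda\leq\Lambda$.

Step 1. Every $\xi\in\partial\Omega$ lies in $B_\Lambda(z)$ for some admissible pair.

Let $\xi=0$. We take $z=-re$ and $\Lambda=2r$, for a suitable unit vector $e$ and a small $r>0$. Let $x\in\overline\Omega$ and $|x-z|<\lambda\leq2r$.

If $\Omega$ is of class $C^1$, then near $0$ it is the set $\{x_n>\phi(x')\}$, where $\phi(0)=0$ and $|\nabla\phi|\leq1/10$. Take $e=e_n$. Then $(x-z)_n\geq r-|x'|/10\geq4r/5>|x'|/10$. So the height above the graph increases strictly along the ray from $x$ in the direction $x-z$. Moreover $|x^{z,\lambda}-z|\leq5r$. Hence $x^{z,\lambda}\in\Omega$ if $r$ is small.

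If $\Omega$ is convex, take $e$ in the open convex cone $\mathcal C=\bigcup_{s>0}s\Omega$. Then $d_0=\operatorname{dist}(-e,\mathcal C)>0$. We have $x^{z,\lambda}=x+\theta(x-z)$ with $0<\theta\leq\Theta:=4/d_0^2$. The compact set
\[
\{(1+\Theta)y+\Theta e\mid y\in\overline{\mathcal C},\ |y|\leq3\}
\]
lies in $\mathcal C$. Since the sets $s\Omega$ increase with $s$, it lies in $r^{-1}\Omega$ for small $r$. Taking $y=x/r$ gives $x+\Theta(x-z)\in\Omega$. By convexity, $x^{z,\lambda}\in\Omega$.

Step 2. If $(z,\Lambda)$ is admissible, then $u\leq u_{z,\lambda}$ in $B_\lambda(z)$ for all $\lambda\leq\Lambda$.

By \eqref{F}, $f(s')-f(s)\leq h(s)(s'^\tau-s^\tau)$ for $s\leq s'$. Together with the Lipschitz condition near zero, this gives $L>0$ such that
\[
f(s')-f(s)\leq L(s'-s)\qquad\text{for }0<s\leq s'\leq\max u .
\]
Let $z=0$ and $w=u_\lambda-u$. This function vanishes near the origin and is jointly continuous in $(\lambda,x)$. It is nonnegative on $B_\lambda\setminus\Omega$, and positive on $B_\lambda\cap\partial\Omega$ by admissibility.

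Suppose that the minimum of $w$ over $\overline{B_\lambda}$ is attained at $\bar x\in\Omega\cap B_\lambda$. Then $w(\bar x)\leq0$, so $u(\bar x^\lambda)<u_\lambda(\bar x)\leq u(\bar x)$. Hence $u(x^\lambda)<\min\{u(x),u_\lambda(x)\}$ near $\bar x$. By \eqref{kelvin}, near $\bar x$ we have $\fl w\geq f(u_\lambda)-f(u)\geq Lw$ where $w\leq0$, and $\fl w\geq h(u)(u_\lambda^\tau-u^\tau)\geq0$ where $w>0$. Apply Lemma \ref{lem min}(2) with $\Sigma=B_\lambda$ and $g=L\min\{w,0\}$. The segment from $0$ to $\bar x$ meets $\partial\Omega$, so $w$ is not constant in $B_\lambda$. We obtain
\[
Lw(\bar x)<C_{n,\alpha}\,w(\bar x)\int_{|y|>\lambda}\frac{dy}{|\bar x-y|^{n+\alpha}} .
\]
Therefore
\begin{equation}\label{alt}
w(\bar x)<0\qquad\text{and}\qquad\int_{|y|>\lambda}\frac{dy}{|\bar x-y|^{n+\alpha}}<\frac L{C_{n,\alpha}} .
\end{equation}

The claim is trivial for $\lambda\leq\operatorname{dist}(0,\Omega)$. If it fails for some $\lambda\leq\Lambda$, let $\bar\lambda>0$ be the infimum of such $\lambda$. By continuity it holds at $\bar\lambda$. There are $\lambda_j\to\bar\lambda$ and points $x_j\in\Omega\cap B_{\lambda_j}$ of negative minimum, which converge to some $x_*\in\overline\Omega$. By \eqref{alt} and Fatou's lemma, $|x_*|<\bar\lambda$. Also $(u_{\bar\lambda}-u)(x_*)=0$, so $x_*\notin\partial\Omega$. Thus $x_*\in\Omega\cap B_{\bar\lambda}$ is a minimum point with value zero, contrary to \eqref{alt}.

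Step 3. For $\xi\in\partial\Omega$, take $(z,\Lambda)$ from Step 1 and a closed ball $V_\xi\subset B_\Lambda(z)$ centered at $\xi$. The inversion $x\mapsto x^{z,\Lambda}$ maps $V_\xi\cap\overline\Omega$ onto a compact subset of $\Omega$. On $V_\xi\cap\overline\Omega$, Step 2 gives
\[
u(x)\leq\Big(\frac{\Lambda}{\operatorname{dist}(z,\Omega)}\Big)^\beta u(x^{z,\Lambda}).
\]
The interiors of finitely many $V_\xi$ cover $\partial\Omega$, and the lemma follows.
\end{proof}

For Theorem \ref{thm sharp} we use three known results. In the first two, $g$ is locally Lipschitz on $[0,\infty)$, and $u\in C(\R^n)$ is a positive solution of $\fl u=g(u)$ in $B_1$ which vanishes outside $B_1$.
\begin{itemize}
\item[(A)] (Jarohs-Weth \cite{JW}) The function $u$ is radial and radially decreasing in $B_1$.
\item[(B)] (Ros-Oton-Serra \cite{RS}) With $d(x)=1-|x|$, the quotient $u/d^{\alpha/2}$ extends continuously to $\overline{B_1}$, and
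\[
\int_{B_1}\Big(2n\int_0^ug(s)\,ds-\beta ug(u)\Big)dx=\Gamma\Big(1+\frac\alpha2\Big)^2\int_{\partial B_1}\Big(\frac u{d^{\alpha/2}}\Big)^2dS .
\]
\item[(C)] (Amann \cite[Section 12]{Am}) Let $\mathcal T$ be a completely continuous map of a cone $\mathcal P$ in a Banach space into itself. Let $\psi\in\mathcal P\setminus\{0\}$, and let $r_1\neq r_2$ be positive. Suppose that $u\neq\theta\mathcal Tu$ for $\|u\|=r_1$ and $0\leq\theta\leq1$, and that $u\neq\mathcal Tu+\sigma\psi$ for $\|u\|=r_2$ and $\sigma\geq0$. Then $\mathcal T$ has a fixed point with norm between $r_1$ and $r_2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Here $\gamma-2=b\alpha/\beta>0$ and $1-b=\beta/\alpha$. The problem in the ball of radius $\kappa^{1/\alpha}$ is equivalent to the case $\sigma=0$ of
\begin{equation}\label{kappa}
\fl u=\kappa f(u)+\sigma\quad\text{in }B_1,\qquad u=0\quad\text{outside }B_1 .
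\end{equation}
For $\kappa>0$ and $\sigma\geq0$, the non-linearity $\kappa f+\sigma$ satisfies \eqref{F}, and its associated measure is at least $\kappa\nu$. We apply the results of Sections \ref{sec 2} and \ref{sec 3} with $R=1/12$. By (A), $M=\max u$, and $u\leq m$ outside $B_R$. Since \eqref{Q} fails, there are $t_j\to\infty$ with $t_j>1$ and $Q(t_j)\leq Q_0<\infty$.

Step 1. There is $\kappa_0>0$ such that, for $\kappa<\kappa_0$ and $\sigma=0$, no positive solution of \eqref{kappa} has $\max u=t_j$ for any $j$.

Let $u$ be a solution with $\sigma=0$ and $\max u=t_j$. Compare $u/m$ with the function that is $\alpha$-harmonic in $B_1\setminus\overline{B_R}$, equal to $1$ on $\overline{B_R}$, and zero outside $B_1$. Hopf's lemma for this fixed function gives $u\geq cm\,d^{\alpha/2}$. With $\Psi(s)=(\tau+1)\int_0^sf-sf(s)$, identity (B) yields
\[
cm^2\leq\kappa\int_{B_1}\Psi(u)\,dx .
\]
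We have $d\Psi=s^{\tau+1}d\nu$, and $\Psi(s)\leq C_fs^2$ for $s\leq1$ because $f(0)=0$. By \eqref{S2} and (A), $|\{u>s\}|\leq C(m/s)^\gamma$ for all $s>0$. In particular $\int u^2\leq Cm^2$, since $\gamma>2$. Therefore
\[
cm^2\leq\kappa C_f\int u^2\,dx+\kappa\int_{(1,t_j]}s^{\tau+1}|\{u>s\}|\,d\nu(s)\leq C\kappa\big(C_fm^2+m^\gamma D(t_j)\big).
\]
For $\kappa$ small, depending only on $n,\alpha,f$, this gives $c\leq\kappa m^{\gamma-2}D(t_j)$. By \eqref{H1}, $m^{\alpha/\beta}\leq Ct_j^\gamma/(\kappa f(t_j))$. Hence $c\leq\kappa^{1-b}Q_0$, which is false for small $\kappa$.

Step 2. We have $\limsup_{t\to\infty}Q(t)=\infty$.

Otherwise there is $C_1$ such that, for large $t$ and all $s\geq t$,
\[
D(s)\leq C_1\big(h(s)s^{\alpha/\beta}\big)^b\leq C_1h(t)^bs^{\gamma-2}.
\]
Since $h\to0$,
\[
h(t)=\int_t^\infty s^{-\gamma}\,dD(s)\leq\gamma\int_t^\infty D(s)s^{-\gamma-1}\,ds\leq\frac{\gamma C_1}2\,h(t)^b\,t^{-2}.
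\]
Thus $h(t)=O(t^{-2\alpha/\beta})$, that is, $f(t)=O(t)$. This contradicts our assumption.

Step 3. Fix $\kappa<\kappa_0$, and choose $t_j'\to\infty$ with $Q(t_j')\to\infty$ and $2t_j'>t_j$. We claim that for large $j$ there is no $\sigma\geq0$ for which \eqref{kappa} has a positive solution with $\max u=2t_j'$.

Suppose that there is one, and write $t=t_j'$. Let $G$ be the Green operator of $B_1$. Since $u\geq\sigma G1$, we have $\sigma\leq Ct\leq\kappa f(t)$ for large $j$. As in \eqref{mbound}, $m\leq m_0$, where $m_0\geq1$ is independent of $j$ and $\sigma$. For large $j$, Proposition \ref{prop two} applies with this same $t$, and gives
\[
\kappa\int_{(C_0m_0,\,t]}s^\gamma\,d\nu(s)\leq Cm^{-b\alpha/\beta}\leq C\Big(\frac{2\kappa f(t)}{t^\gamma}\Big)^b .
\]
By \eqref{tail}, this bounds $Q(t_j')$ independently of $j$. The claim follows.

Now apply (C) in the cone of nonnegative continuous functions vanishing outside $B_1$, with $\mathcal Tu=\kappa Gf(u)$, $\psi=G1$, $r_1=t_j$ and $r_2=2t_j'$. For every large $j$ we obtain a positive solution of \eqref{kappa} with $\sigma=0$ and $\max u\geq t_j$.

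Step 4. It remains to give an example. Let $a_1=2$ and $h=1$ on $[0,a_1]$. Given $a_j$, let $h$ decrease smoothly from $1/j$ to $1/(j+1)$ on $[a_j,2a_j]$, and let it be constant on $[2a_j,a_{j+1}]$. While $h$ is constant, $D$ is constant and $Q(t)$ is a multiple of $t^{2-\gamma}$. So we can choose $a_{j+1}>2a_j$ with $Q(a_{j+1})\leq1$. Then $h\to0$, and $h(t)\geq1/(1+\log_2t)$ for $t\geq2$. The function $f(t)=t^\tau h(t)$ satisfies all the hypotheses and violates \eqref{Q}.
\end{proof}

We finish with isolated singularities.

\begin{proof}[Proof of Theorem \ref{thm sing}]
We may assume that $R=12$. For $\varepsilon>0$, the function $u+\varepsilon|x|^{-\beta}$ is $\alpha$-superharmonic in the punctured ball and tends to $+\infty$ at the origin. Hence it is $\alpha$-superharmonic in $B_{12}$. Letting $\varepsilon\to0$, we see that $\fl u$ is a nonnegative measure in $B_{12}$. (This is B\^ocher's theorem; see \cite{LSX} for a sharp version.) By Lemma \ref{lem super} and \eqref{scale}, we may assume that $u\geq1$ in $B_{11}\setminus\{0\}$.

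By \eqref{S2}, $u-I\mu$ is bounded near the origin, and $\mu$ is a finite measure. Let $\ell=c_{n,\alpha}\mu(\{0\})$. The integral $\int_{B_2}|x-y/r|^{-\beta}dx$ is uniformly bounded, and it tends to $0$ as $r\to0$ for each $y\neq0$. By dominated convergence,
\[
r^\beta u(rx)\to\ell|x|^{-\beta}\qquad\text{in }L^1(B_2).
\]
Fix $T>0$ and let $v=u^{-1/\beta}$. Apply Proposition \ref{prop lip} with $P=0$ and $k=Tr$, in the balls $B_{r/2}(x_0)$ with $|x_0|=r$. It shows that the functions $\min\{v(rx)/r,T\}$ have gradients bounded by $C(1+T)$ on $\{3/4<|x|<5/4\}$. They converge in measure to $\min\{\ell^{-1/\beta}|x|,T\}$, which we read as $T$ if $\ell=0$. So they converge uniformly on the unit sphere. As $T$ is arbitrary, $|x|^\beta u(x)\to\ell$.

Suppose that $\ell=0$. Choose $\delta\in(0,1/10)$ such that $\varepsilon_0v(y)\geq2|y|$ for $0<|y|\leq4\delta$. Then Proposition \ref{prop spheres} applies whenever $0<\Lambda<|z|\leq2\delta$. We conclude as in \cite{CJSX}. Let $x\neq y$ satisfy $|x|=|y|=r<\delta/2$, and put
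\[
z=x+\delta\,\frac{x-y}{|x-y|},\qquad\lambda^2=\delta(\delta+|x-y|)=|z|^2-r^2 .
\]
Then $\lambda<|z|\leq2\delta$, $\lambda\leq|y-z|\leq1$ and $y^{z,\lambda}=x$. The inequality $u_{z,\lambda}(y)\leq u(y)$ gives
\[
u(x)\leq\Big(1+\frac{2r}\delta\Big)^{\beta/2}u(y).
\]
This proves the theorem.
\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976), 620--709.

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an, A. Quaas, A priori bounds and existence of solutions for some nonlocal elliptic problems, Rev. Mat. Iberoam. 34 (2018), 195--220.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire, J. Xiong, Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities, Arch. Ration. Mech. Anal. 213 (2014), 245--268.

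\bibitem{CP} A. Castro, R. Pardo, A priori bounds for positive solutions of subcritical elliptic equations, Rev. Mat. Complut. 28 (2015), 715--731.

\bibitem{CLL} W. Chen, C. Li, Y. Li, A direct blowing-up and rescaling argument on nonlocal elliptic equations, Internat. J. Math. 27 (2016), 1650064.

\bibitem{CLZ} W. Chen, Y. Li, R. Zhang, A direct method of moving spheres on fractional order equations, J. Funct. Anal. 272 (2017), 4131--4157.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{DY} X. Du, H. Yang, Symmetry, monotonicity, and asymptotics of singular solutions to semilinear elliptic equations, arXiv:2609.16516.

\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

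\bibitem{Ha} Ha Tuan Dung, Sharp universal estimates and critical perturbations for semilinear elliptic equations on Riemannian manifolds, arXiv:2612.45037.

\bibitem{JW} S. Jarohs, T. Weth, Symmetry via antisymmetric maximum principles in nonlocal problems of variable order, Ann. Mat. Pura Appl. 195 (2016), 273--291.

\bibitem{JLX} T. Jin, Y. Y. Li, J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem{La} N. S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.

\bibitem{LL} A. Li, Y. Y. Li, On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005), 117--154.

\bibitem{LSX} C. Li, Q. Shen, J. Xie, A sharp B\^ocher theorem for the fractional Laplacian, arXiv:2612.45044.

\bibitem{LXYZ} C. Li, M. Xu, H. Yang, R. Zhuo, The direct moving sphere for fractional Laplace equation, arXiv preprint, October 2024.

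\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.

\bibitem{NPX} M. Niu, Z. Peng, J. Xiong, Compactness of solutions to nonlocal elliptic equations, J. Funct. Anal. 275 (2018), 2333--2372.

\bibitem{QS} P. Quittner, Ph. Souplet, Liouville theorems and universal estimates for superlinear elliptic problems without scale invariance, arXiv:2407.04154.

\bibitem{RS} X. Ros-Oton, J. Serra, The Pohozaev identity for the fractional Laplacian, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{YZ} H. Yang, W. Zou, On isolated singularities of fractional semi-linear elliptic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 403--420.

\end{thebibliography}

\end{document}
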